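\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\HH}{\mathit{HH}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
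\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title[$G$-fixed loci in manifolds of $K3^{[n]}$ type]{$G$-fixed loci in hyperk\"ahler manifolds of $K3^{[n]}$ type, modular forms, and theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act symplectically on a hyperk\"ahler manifold $M$ of $K3^{[n]}$ type. When $M$ is the Hilbert scheme of a $K3$ surface with a $G$ action, Bryan and Gyenge showed that the Euler characteristics of the fixed loci $M^G$ are the coefficients of a modular form. We prove modularity for every group $G$, and for all pairs $(M,G)$ outside at most finitely many deformation classes. The form has weight $-r/2$, where $r$ is the rank of the invariant Mukai lattice, and it is a sum of theta functions divided by $\Delta(|G|\tau)$. Each component of $M^G$ either is of $K3^{[m]}$ type or is finitely covered by a manifold with a torus factor, and the theta functions count the components of the first kind. We also show that the 82 eta products of Bryan and Gyenge compute $e(M^G)$ whether or not the pair deforms to a Hilbert scheme.
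\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a hyperk\"ahler manifold of $K3^{[n]}$ type, $n\ge 2$, with a faithful symplectic action of a finite group $G$ of order $k$. We study the fixed locus $M^G$ and its topological Euler characteristic $e(M^G)$. We write $q=e^{2\pi i\tau}$ and $\Delta(\tau)=q\prod_{j\geq 1}(1-q^j)^{24}$.

Suppose first that $M=\Hilb^n(X)$ and that $G$ acts on the $K3$ surface $X$. There are 82 types of such actions \cite{Xiao}, and Bryan and Gyenge \cite{BG} proved that
\[
Z_{X,G}(q)=\sum_{n\ge 0} e\left(\Hilb^n(X)^G\right)q^{n-1}
\]
is the reciprocal of an eta product of weight $\frac12 e(X/G)$ and level $k$. Kamenova, Mongardi and Oblomkov \cite{KMO} counted the components of $M^G$ for pairs which deform to these Hilbert schemes. Beckmann and Oberdieck \cite{BO} computed $e(M^G)$ for cyclic $G$. They also described fixed loci by means of an equivariant category, which they identified with a surface provided that some moduli space has a two-dimensional fixed component. These results do not reach a general group. For example, $L_2(11)$, $A_7$ and $3^4{:}A_6$ act symplectically on manifolds of $K3^{[2]}$ type \cite{HM} but on no $K3$ surface, and the Lefschetz formula does not compute the Euler characteristic of their fixed loci.

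\subsection{The Main Results.}
Let $\Lambda$ be the even unimodular lattice of signature $(4,20)$. By Markman \cite[\S 9]{Mar}, $H^2(M,\ZZ)$ is canonically the orthogonal complement of a primitive vector $v\in\Lambda$ with $v^2=2n-2$. The action of $G$ extends to $\Lambda$ and fixes $v$ \cite{Mon,FWZ1}. Put
\[
L=\Lambda^G,\qquad S=L^\perp,\qquad r=\operatorname{rank}L .
\]
The coinvariant lattice $S$ is negative definite and has no vectors of square $-2$ \cite{Mon}. We call any finite group $G\subset O(\Lambda)$ with these two properties \emph{admissible}. Note that $r\ge4$, and that $r=e(X/G)$ for Hilbert schemes.

We call a vector $v\in L$ \emph{split} if $v^2>0$ and $(v,L)=\ZZ$, and we call an action split if its vector is. Every split vector belongs to a unique deformation class of pairs, denoted $(M_v,G)$. The condition is mild. It holds whenever $2n-2$ is prime to $k$, and whenever $n$ exceeds an absolute constant, so it excludes at most finitely many deformation classes (Section~\ref{sec:models}). It excludes no group, since the proof of Mongardi's conjecture by Fu, Wang and Zheng \cite{FWZ2} shows that the lattice $L$ of any action contains split vectors.

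\begin{theorem}\label{thm:main}
Let $G$ be admissible. For every split vector $v$ there is a weakly holomorphic modular form\footnote{Poles at the cusps and a multiplier system are allowed.} $Z_{G,v}$ of weight $-r/2$ for $\Gamma_1(k^2)$, depending only on $v$ modulo $kL$, such that
\[
e(M_v^G)=\text{the coefficient of $q^{n-1}$ in }Z_{G,v},\qquad v^2=2n-2 .
\]
\end{theorem}

This follows from a description of the fixed locus itself. We regard a point as being of $K3^{[0]}$ type.

\begin{theorem}\label{thm:components}
Every connected component of $M_v^G$ either is of $K3^{[m]}$ type for some $m\ge0$, or has a finite \'etale cover which splits off a complex torus of positive dimension. The function
\[
\Theta_{G,v}(\tau)=Z_{G,v}(\tau)\,\Delta(k\tau)
\]
is a linear combination, with non-negative coefficients, of shifted theta functions of definite lattices of rank $24-r$. The number of components of $K3^{[m]}$ type is the coefficient of $q^{\,n-1-k(m-1)}$ in $\Theta_{G,v}$.
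\end{theorem}

Letting $v$ vary in its residue class, we see that the fixed loci determine every coefficient of $Z_{G,v}$.

The key step is to recognize the equivariant category as a twisted $K3$ surface when $G$ is not known to act on any surface (Theorem~\ref{thm:surface}). This amounts to producing the two-dimensional moduli space whose existence is assumed in \cite{BO}. It is needed above all for the rigid groups, those with $r=4$.

Our third result says that usually only the dimension of $M$ matters. Let $\delta(v)$ be the greatest common divisor of the integers $x^2/2$ for $x\in H^2(M_v,\ZZ)^G$. We count $1$ as a prime power.

\begin{theorem}\label{thm:genus}
Let $v,v'$ be the vectors of two split actions of $G$, on manifolds of dimensions $2n$ and $2n'$. Suppose that their coinvariant lattices are $G$-equivariantly isometric, that $n\equiv n' \pmod k$, and that $\delta(v')$ is a prime power. Then $Z_{G,v}=Z_{G,v'}$.
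\end{theorem}

\subsection{Consequences of the Main Results.}

\begin{corollary}\label{cor:scalar}
Fix the $G$-lattice $S$. Suppose that there is at most one prime $p$ for which the $p$-part of $S^\vee/S$ needs $r-2$ or more generators. Then there is a single weakly holomorphic modular form $Z_G$ of weight $-r/2$ for $\Gamma_0(k^2)$ such that, for every $n$ and every split action on a manifold $M$ of $K3^{[n]}$ type with coinvariant lattice $S$, the number $e(M^G)$ is the coefficient of $q^{n-1}$ in $Z_G$.
\end{corollary}

This applies to all groups of prime power order. It also applies to the three groups named above, for which $S^\vee/S$ has order $121$, $105$ and $81$.

\begin{corollary}\label{cor:82}
Suppose that the coinvariant lattice of a split action on $M$ is $G$-equivariantly isometric to that of a symplectic action on a $K3$ surface $X$. Then $e(M^G)$ is the coefficient of $q^{n-1}$ in the eta product $Z_{X,G}$. Moreover $M^G$ and $\Hilb^n(X)^G$ have the same number of components of $K3^{[m]}$ type for every $m$.
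\end{corollary}

In \cite{KMO} the corresponding count is obtained when $n-1$ is a prime power or $G$ is one of twelve groups, by deforming $(M,G)$ to a Hilbert scheme. Corollary~\ref{cor:82} needs no such deformation.

\begin{remark}
The statement of \cite{BG} about the reciprocal cannot hold for all groups, since $Z_{G,v}$ can vanish. This happens for the automorphism of order three of a Fano variety of lines whose fixed locus is an abelian surface (see \cite[\S 2]{KMO} and Section~\ref{sec:theta}). Also, not all dimensions occur. For $G=\ZZ/11$ the lattice $L$ is anisotropic at $11$, so no split action has $n\equiv1\pmod{11}$. Such gaps are the reason that we work at level $k^2$ rather than $k$.
\end{remark}

\begin{remark}
Two questions are not settled here. We know no action that is not split, but we do not prove that there is none. We also do not know whether the hypothesis on $\delta(v')$ in Theorem~\ref{thm:genus} can be dropped.
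\end{remark}

\subsection{Refinements of the Euler Characteristic.}
A component covered by a manifold with a torus factor has vanishing Chern numbers. So Theorem~\ref{thm:components} gives the following, which extends the refinements in \cite{BG}.

\begin{corollary}
Let $\varphi$ be any complex genus, such as the $\chi_y$ genus or the elliptic genus, and let $Y$ be a $K3$ surface. Then $\varphi(M_v^G)$ is the coefficient of $q^{n-1}$ in
\[
Z_{G,v}(\tau)\,\Delta(k\tau)\sum_{m\ge0}\varphi\left(\Hilb^m(Y)\right)q^{k(m-1)} .
\]
\end{corollary}

\subsection{Structure of paper.}
Section~\ref{sec:models} replaces $M$ by a moduli space of stable objects on a $K3$ surface. Section~\ref{sec:category} studies moduli spaces in the equivariant category, and Section~\ref{sec:surface} identifies that category. In Section~\ref{sec:theta} we write the partition function in terms of theta functions and deduce Theorems~\ref{thm:main} and~\ref{thm:components}. Section~\ref{sec:genus} contains the proofs of Theorem~\ref{thm:genus} and its corollaries.

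\section{Reduction to moduli spaces of stable objects}\label{sec:models}

Let $G$ be admissible. The orthogonal projection $\Lambda\to L^\vee$ is onto, and $k$ times it is $\sum_{g}g$. Hence $kL^\vee\subset L$. If $v\in L$ is primitive and $(v,L)=d\ZZ$, it follows that $d$ divides both $k$ and $v^2$. Moreover $d=1$ if and only if $S\oplus\ZZ v$ is primitive in $\Lambda$.

In particular, a primitive vector of positive square is split as soon as it has a pairing prime to $k$ with some vector of $L$. So if $v$ is split and $a$ is prime to $k$, the class of $av$ modulo $k$ contains split vectors of arbitrarily large square. They can be found in any primitive sublattice of $L$ which contains $v$ and has rank at least two.

\begin{lemma}
There is an absolute constant $n_0$ such that every action with $n\ge n_0$ is split.
\end{lemma}
\begin{proof}
The lattice $S(-1)$ is a coinvariant sublattice of the Leech lattice \cite{Mon,Huy}, so there are finitely many pairs $(S,G)$. If $d>1$, then $\Lambda$ contains a vector $x=v/d+s$ with $0\ne s\in S^\vee$, and we can choose $s$ with $s^2$ bounded. For large $n$ we get $x^2\ge-2$ and $0<(x,v)\le v^2/2$. After an equivariant deformation, $M$ is projective. By \cite[Theorem~1]{BHT}, no ample class is then orthogonal to $s$. But a $G$-invariant ample class is orthogonal to $s$.
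\end{proof}

\begin{lemma}\label{lem:deform}
Two actions with isomorphic triples $(\Lambda,G,v)$ are deformation equivalent.
\end{lemma}
\begin{proof}
This is a standard use of the Torelli theorem (compare \cite[\S 2]{KMO}). After changing its sign if necessary, the isomorphism restricts to a parallel transport operator on $H^2$ \cite[Theorem~9.8]{Mar}. So the two manifolds lie in one component of the marked moduli space. The hyperk\"ahler structures in this component are parameterized by the oriented positive 3-planes in $v^\perp\otimes\RR$ that are orthogonal to no wall divisor \cite{AV}. By the Torelli theorem, $G$ acts on those whose plane lies in $L\otimes \RR$. These planes form the complement of a locally finite union of submanifolds of codimension three in a connected manifold, so they form a connected set.
\end{proof}

For each $n$ there are finitely many triples, so at most finitely many deformation classes are not split.

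We now construct the manifolds $M_v$, following Huybrechts \cite{Huy}. Let $P\subset L_\QQ$ be a positive definite plane. The lattice $P^\perp\subset\Lambda$ has signature $(2,20)$ and its discriminant group has at most two generators, so it contains a hyperbolic plane \cite[Corollary~1.13.5]{Nik}. Hence there is a $K3$ surface $X$ of Picard rank 20 with $\widetilde H(X,\ZZ)\cong\Lambda$ whose numerical Grothendieck group is $N(X)=P^\perp$.

Choose $\Omega\in N(X)^G\otimes\CC$ whose real and imaginary parts span a positive plane, and put $\sZ=(\Omega,-)$. We take $\Omega$ very general, so that for $x\in N(X)$ and $0\ne b\in N(X)^G$,
\begin{equation}\label{eq:general}
\sZ(x)\in\RR\,\sZ(b)\quad\Longrightarrow\quad x\in\QQ b\oplus S_\QQ .
\end{equation}
The kernel of $\sZ$ on $N(X)$ is $S$, which has no $(-2)$-vectors. So for the right orientation, $\sZ$ is the central charge of a stability condition $\sigma$ in Bridgeland's component $\Stab^\dagger(X)$ \cite{Bri}. The group $G$ lifts to a group of autoequivalences of $D^b(X)$ fixing $\sigma$ \cite[Proposition~1.4]{Huy}. We call $(X,\sigma)$ a \emph{model} for $G$. Since $L$ has four positive directions, \emph{any two vectors of $L$ lie in $N(X)$ for some model}.

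Let $v\in N(X)^G$ be split. By \eqref{eq:general}, a stable factor of a semistable object of class $v$ has its class in $\ZZ v\oplus S$. So all such objects are stable. By Yoshioka and Bayer--Macr\`i \cite[Theorems~2.15 and~3.6]{BM2}, $M_\sigma(v)$ is of $K3^{[n]}$ type, with $H^2=v^\perp$. The group $G$ acts on it symplectically, and $M_\sigma(v)$ represents $M_v$.

\section{The equivariant category}\label{sec:category}

Fix a model $(X,\sigma)$ and a split vector $v\in N(X)^G$, and put $M=M_\sigma(v)$.

Let $\mathfrak A$ be the set of isomorphism classes of coherent actions of $G$ on $D^b(X)$ by the given autoequivalences. It is empty or a torsor under $H^2(G,\CC^*)$ \cite[\S 2.1]{BO}. Each $E\in M^G$ is linearizable for exactly one element of $\mathfrak A$. Indeed, given isomorphisms $E\cong gE$, there is a unique choice of the isomorphisms $g\circ h\cong gh$ compatible with them.

In this section and the next we fix an element of $\mathfrak A$ and let $\cC=D^b(X)_G$. It is a smooth and proper dg category (see \cite[\S 3]{BP} for the enhancement). It is 2-Calabi--Yau, because the Serre trace on $X$ is $G$-invariant. The functors $\Res:\cC\to D^b(X)$ and $\Ind:D^b(X)\to\cC$ are adjoint on both sides, and $\Res\Ind=\bigoplus_g g$. Let $N$ be the numerical Grothendieck group of $\cC$, with the pairing $(x,y)=-\chi(x,y)$, and let $K\subset N$ be the kernel of $\Res$. Then
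\[
N_\QQ=\Ind N(X)^G_\QQ\oplus K_\QQ,\qquad (\Ind b)^2=k\,b^2\quad\text{for } b\in N(X)^G .
\]
There is an induced stability condition $\sigma_G$ on $\cC$, with central charge $(\Ind\Omega,-)$. An object is $\sigma_G$-semistable exactly when its restriction is $\sigma$-semistable. With $G^\vee=\Hom(G,\CC^*)$, the map
\begin{equation}\label{eq:torsor}
\bigsqcup_{\Res w=v}M_{\sigma_G}(w)\longrightarrow M^G
\end{equation}
is a $G^\vee$-torsor over the union of the components that are linearizable for the chosen action \cite[Theorem~1.2]{BO}.

\subsection{Stability conditions and quivers.}

\begin{lemma}
The stability condition $\sigma_G$ has the support property with respect to $N$. For every $\sigma'$ in its connected component $\Stab^\circ$ and every $w\in N$, the $\sigma'$-semistable objects of class $w$ have a proper good moduli space $M_{\sigma'}(w)$.
\end{lemma}
\begin{proof}
Write $m(E)$ for the mass of $E$. We claim that for every $A$ there is a constant $C_A$ with
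\begin{equation}\label{eq:mass}
\dim\Ext^*(A,E)\le C_A\,m(E)\quad\text{for all }E .
\end{equation}
This bounds the pairings $(A,E)$ and so gives the support property. It holds on all of $\Stab^\circ$ if it holds at $\sigma_G$, since the masses for two points of a component are comparable. On a smooth and proper dg category it implies the existence of proper good moduli spaces, by Halpern-Leistner and Robotis \cite[\S 2]{HR}.

As $\Res$ is faithful and preserves mass, it suffices to prove \eqref{eq:mass} on $X$, and there for a line bundle $A$. The spherical twist $T_A$ preserves $\Stab^\dagger(X)$ \cite{Har}, so $m(T_AE)\le C\,m(E)$. Now apply the triangle inequality for mass \cite{Ike} to $\Ext^*(A,E)\otimes A\to E\to T_AE$.
\end{proof}

By a \emph{compact moduli space} we mean a connected component of some $M_{\sigma'}(w)$ which has no strictly semistable objects. By Mukai's argument it is a smooth proper symplectic algebraic space of dimension $w^2+2$. It has a universal family after passing to a finite gerbe. This does not change Hodge cohomology, and we suppress it. If $\sigma'$ is generic and some semistable object has its class on a given ray, then the shortest such class gives compact moduli spaces.

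Let $E_1,\dots,E_l$ be distinct simple objects of an extension-closed abelian subcategory of a heart in $\cC$, with classes $e_i$. By the formality theorem for 2-Calabi--Yau categories \cite{Dav}, their extension closure $\cB$ is the category of nilpotent modules over a preprojective algebra $\Pi$. The doubled quiver has $\dim\Ext^1(E_i,E_j)$ arrows from $i$ to $j$, and our pairing is minus its Cartan form.

An object of $\cB$ is \emph{$\vartheta$-semistable}, for a linear form $\vartheta$ vanishing on its class, if $\vartheta\le0$ on its subobjects. Suppose that the $E_i$ are $\sigma_0$-stable of one phase and that $\sigma'$ is close to $\sigma_0$. Then for objects of $\cB$ of class $w$, $\sigma'$-semistability is $\vartheta$-semistability for $\vartheta=\operatorname{Im}(\sZ'(-)/\sZ'(w))$.

Call $w\in N$ \emph{effective} if $M_{\sigma'}(w)\ne\emptyset$ for all $\sigma'\in\Stab^\circ$.

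\begin{lemma}\label{lem:wall}
If $M_{\sigma'}(w)\neq\emptyset$ for $\sigma'$ in a non-empty open set, then $w$ is effective.
\end{lemma}
\begin{proof}
Semistability is a closed condition and is constant on chambers, so it suffices to cross a wall at a general point $\sigma_0$. An object which is semistable on one side is a $\vartheta$-semistable module over the algebra $\Pi$ of its $\sigma_0$-stable factors. The transposed module has the same class and is $(-\vartheta)$-semistable. It is therefore semistable on the other side.
\end{proof}

\begin{lemma}\label{lem:quiver}
Suppose that the span of the $e_i$ contains no positive definite plane. Let $w=\sum d_ie_i$, with integers $d_i\ge0$, satisfy $(w,e_i)\ge4$ for all $i$. Then for every $\vartheta$ with $\vartheta(w)=0$ there is a $\vartheta$-semistable object of $\cB$ of class $w$.
\end{lemma}
\begin{proof}
Write the dimension vector $d$ as a sum of two non-zero dimension vectors, with classes $x$ and $y$. Since $x^2\le(x,w)^2/w^2$, we have
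\[
(x,y)\ge\frac{(x,w)(y,w)}{(x,w)+(y,w)}\ge2 .
\]
By Crawley-Boevey \cite[Theorems~1.2 and~5.6]{CB}, $\Pi$ has a simple module of dimension $d$. So the moduli space of $\vartheta$-semistable modules is non-empty. It is projective over the affine quotient, and scaling the arrows shows that the fibre over the origin is non-empty. This fibre consists of nilpotent modules.
\end{proof}

\subsection{Traces.}
The following applies both to $\cC$ and to $D^b(X)$. We write $\doteq$ for equality up to a non-zero constant which depends only on the degrees of the classes involved.

Serre duality for kernels gives a perfect pairing $(\xi,\eta)\mapsto\int\xi\eta$ between the Hochschild cohomology groups $\HH^j$ and $\HH^{4-j}$. Let $\cE$ be a family of objects over a smooth proper base $B$, and put $\cR=\sHom(\cE,\cE)$, a complex on $B$. There is a Serre trace $\Tr:\cR\to\cO_B[-2]$, and each $\xi\in\HH^j$ gives a class $\xi_\cE\in H^j(B,\cR)$.

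For an object $A$ and $f\in\Ext^j(A,A)$, let $[A,f]\in\HH^{j+2}$ be the composition
\[
\mathrm{id}\longrightarrow \mathrm{R}\Hom(A,-)\otimes A[2]\xrightarrow{\ f\ }\mathrm{R}\Hom(A,-)\otimes A[j+2]\longrightarrow\mathrm{id}[j+2].
\]
The last map is evaluation, and the first is coevaluation combined with Serre duality. Cyclicity of the trace gives
\begin{equation}\label{eq:cardy}
\int[A,f]\,\xi\doteq\Tr(f\xi_A),\qquad
\Tr\left([A,f]_\cE\,\psi\right)\doteq\tr\left(f\psi\mid\sHom(A,\cE)\right)
\end{equation}
for $\xi\in\HH^{2-j}$ and $\psi\in H^*(B,\cR\otimes\Omega^*_B)$. The second identity is the Cardy condition \cite{CW}. We write $[A]=[A,\mathrm{id}]$ and extend this linearly. Then $\int[x][y]\doteq(x,y)$.

Suppose that $\HH^0=\CC$, and let $\varpi\in\HH^4$ have $\int\varpi=1$. With $\mathrm{at}$ the Atiyah class of $\cE$ along $B$, define
\[
\alpha=\Tr(\mathrm{at}^2)\in H^{2,0}(B),\qquad \beta=\Tr(\varpi_\cE)\in H^{0,2}(B).
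\]
On a compact moduli space, $\alpha$ is Mukai's symplectic form.

\begin{lemma}\label{lem:pure}
Assume $\HH^0=\CC$. For families $\cE_1,\cE_2$ over $B_1,B_2$, let $\pi_j$ be the component of $\ch_j\sHom(\cE_1,\cE_2)$ in $H^{j,0}(B_1)\otimes H^{0,j}(B_2)$. Then $\pi_2\doteq\alpha_1\otimes\beta_2$. If $\HH^1=0$ then $\pi_1=0$. If the members of $\cE_1$ lie in a heart, then $\pi_j=0$ for $j\ge3$.
\end{lemma}
\begin{proof}
Express $\ch_j$ by the Atiyah class. Only the Atiyah class of $\cE_1$ contributes to $\pi_j$. Evaluate $\pi_j$ on $j$ tangent vectors at a point of $B_1$, corresponding to an object $A$. Up to a constant we get $\tr(f\mid\sHom(A,\cE_2))$, where $f\in\Ext^j(A,A)$ is the antisymmetrized product of the Kodaira--Spencer classes. By \eqref{eq:cardy} this is $\Tr([A,f]_{\cE_2})$ up to a constant. For $j=2$ we have $[A,f]\doteq\Tr(f)\varpi$. For $j=1$ the class $[A,f]$ lies in $\HH^3=(\HH^1)^*$. For $j\ge3$ and $A$ in a heart, $f=0$.
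\end{proof}

\begin{lemma}\label{lem:connected}
We have $\HH^0(\cC)=\CC$. For every family in $\cC$, the class $\beta$ is a non-zero constant multiple of $\bar\alpha$.
\end{lemma}
\begin{proof}
Consider first a family $\cE$ in $D^b(X)$. Apply Lemma~\ref{lem:pure}, in both orders, to $\cE$ and the family of points of $X$. It shows that $\ch_2(\cE)$ has K\"unneth components proportional to $\alpha_X\otimes\beta$ and $\beta_X\otimes\alpha$. These components are complex conjugate. They are non-zero for $\cE=\cO_\Delta$, so $\alpha_X,\beta_X\neq0$. Hence $\beta=c\bar\alpha$ for a constant $c\ne0$.

Let $\mathcal K_g$ be the kernel of $g$. Then $\HH^0(\cC)=(\bigoplus_g\Hom(\cO_\Delta,\mathcal K_g))^G$ \cite{Per}. Suppose that $g\ne1$ and $0\ne f\in\Hom(\cO_\Delta,\mathcal K_g)$. By Serre duality on $X\times X$, the class $\varpi$ of $X$ factors through $f$. Let $\cE$ be the universal family on $M$. The complex $\sHom(\cE,g\cE)$ has fibres in non-negative degrees, so its zeroth cohomology sheaf is torsion free. This sheaf vanishes generically, as $g$ acts non-trivially on $M$. Hence $f_\cE=0$, and so $\beta=0$ on $M$. This contradicts $\alpha\ne0$.

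Finally let $\cE$ be a family in $\cC$. It has the same $\alpha$ as $\Res\cE$. Applying \eqref{eq:cardy} to an induced pair $(A,f)$ with $\Tr f\ne0$ shows that $\beta(\cE)\doteq\beta(\Res\cE)/k$.
\end{proof}

The next lemma is a variant of the Chern class argument which Mukai used to prove connectedness of moduli spaces and Markman used to compute their diagonal \cite{Mar2}. Here the two Mukai vectors may be different.

\begin{lemma}\label{lem:hom}
Assume $\HH^1(\cC)=0$. Let $F_1,F_2$ be compact moduli spaces of objects in a common heart, with classes satisfying $w_1^2=w_2^2=(w_1,w_2)$. Then there are $E_i\in F_i$ with $\Hom(E_1,E_2)\ne0$ or $\Hom(E_2,E_1)\ne0$.
\end{lemma}
\begin{proof}
Let $2m$ be the common dimension. If the lemma fails, then $W=\sHom(\cE_1,\cE_2)[1]$ is a vector bundle of rank $2m-2$, so $m\geq 1$ and $c_{2m}(W)=0$. Projection to $H^{*,0}(F_1)\otimes H^{0,*}(F_2)$ is a ring homomorphism. By Lemma~\ref{lem:pure} it sends the total Chern class of $W$ to $\exp(c\,\alpha_1\otimes\beta_2)$ with $c\ne0$. But $\alpha_1^m\otimes\beta_2^m\ne0$ by Lemma~\ref{lem:connected}.
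\end{proof}

\subsection{The signature of $N$.}
Let $F$ be a compact moduli space of class $w$ and dimension $2m>0$. For a class $x$ orthogonal to $w$, put $\lambda(x)=c_1(\sHom(x,\cE))$.

\begin{proposition}\label{prop:fujiki}
There is a constant $c\ne0$ such that $\int_F\lambda(x)^{2m}=c\,(x,x)^m$ for all $x\perp w$.
\end{proposition}
\begin{proof}
The complex $\cR$ has cohomology sheaves $\cO_F,T_F,\cO_F$ in degrees $0,1,2$. The trace pairing $\tau_{\le1}\cR\otimes\tau_{\le1}\cR\to\cO_F[-2]$ factors through the top cohomology sheaf $T_F\otimes T_F$, where it is given by $\alpha$. So for classes $\psi,\psi'$ which lift to $\tau_{\le1}\cR$, with images $\bar\psi,\bar\psi'$ in the cohomology of $T_F$,
\begin{equation}\label{eq:leray}
\Tr(\psi\psi')\doteq\alpha(\bar\psi,\bar\psi').
\end{equation}
The Atiyah class lifts, and its image is the identity of $T_F$. The class $[x]_\cE$ lifts because $\Tr[x]_\cE\doteq(x,w)=0$. Let $D$ be contraction with its image in $H^1(T_F)$. This is a derivation of $H^{*,*}(F)$ of bidegree $(-1,1)$. By \eqref{eq:cardy} and \eqref{eq:leray},
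\[
D\alpha\doteq\Tr([x]_\cE\,\mathrm{at})\doteq\lambda(x),\qquad
D^2\alpha\doteq\Tr([x]_\cE^2)\doteq(x,x)\beta,\qquad D^3\alpha=0 .
\]
Put $I_j=\int_F\alpha^j(D^2\alpha)^j(D\alpha)^{2m-2j}$. For $0\le j<m$, the class $\alpha^{j+1}(D^2\alpha)^j(D\alpha)^{2m-2j-1}$ has bidegree $(2m+1,2m-1)$, so it is zero. Applying $D$ to it gives
\[
(j+1)I_j+(2m-2j-1)I_{j+1}=0 .
\]
So $I_0$ is a non-zero constant multiple of $(x,x)^m\int_F\alpha^m\beta^m$. The last integral is non-zero by Lemma~\ref{lem:connected}.
\end{proof}

\begin{proposition}\label{prop:signature}
The lattice $N$ has exactly two positive directions, and $K$ is negative definite.
\end{proposition}
\begin{proof}
A general $B\in M$ has trivial stabilizer, so $\Ind B$ is $\sigma_G$-stable. A small generic perturbation of $\sigma_G$ therefore has a compact moduli space $F$ whose class $w$ is a positive multiple of $\Ind v$. Its objects are $\sigma_G$-semistable. Let $h=\Ind\operatorname{Im}(\Omega/\sZ(v))$, so that $h\perp w$ and $h^2>0$. The positivity lemma of Bayer and Macr\`i \cite[Theorem~4.1]{BM1}, applied to $\Res\cE$, shows that $\ell=\pm\lambda(h)$ is nef for one sign. By Proposition~\ref{prop:fujiki}, $\int\ell^{2m}>0$.

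Let $x$ be orthogonal to $w$ and $h$. Expanding Proposition~\ref{prop:fujiki} at $h+tx$, we find that $\int\ell^{2m-1}\lambda(x)=0$ and that $\int\ell^{2m-2}\lambda(x)^2$ is a positive multiple of $x^2$. The Hodge index theorem on a projective modification of $F$ gives $x^2\le0$. Finally, $K$ is orthogonal to $w$ and $h$, and it is non-degenerate.
\end{proof}

Let $\mathcal P_0^+$ be the set of central charges on $N$ whose real and imaginary parts span a positive plane, oriented as for $\sigma_G$, and whose kernel contains no $(-2)$-vector. Stable objects have square at least $-2$. So, exactly as in \cite[\S 8]{Bri}, a component of the preimage of $\mathcal P_0^+$ in $\Stab^\circ$ is a covering space of $\mathcal P_0^+$.

\begin{lemma}\label{lem:effective}
Let $E_1,\dots,E_l$ be distinct $\sigma_G$-stable objects of one phase. If $w=\sum d_ie_i$, with integers $d_i\geq 0$, satisfies $(w,e_i)>0$ for all $i$, then $4w$ is effective. In particular, $4\Ind b$ is effective for every $b\in N(X)^G$ with $b^2>0$.
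\end{lemma}
\begin{proof}
The $e_i$ are orthogonal to a positive vector, so Lemma~\ref{lem:quiver} applies. It gives semistable objects of class $4w$ for all stability conditions near $\sigma_G$. Now use Lemma~\ref{lem:wall}.

For the last claim, take a $\sigma$-semistable object $B$ of class $b$ \cite[Theorem~2.15]{BM2}, and let the $E_i$ be the stable factors of $\Ind B$. By \eqref{eq:general}, $\Res e_i$ is a positive multiple of $b$. Hence $(\Ind b,e_i)=(b,\Res e_i)>0$.
\end{proof}

\section{The equivariant category as a twisted $K3$ surface}\label{sec:surface}

We keep the notation of Section~\ref{sec:category}, and we assume that the left side of \eqref{eq:torsor} is non-empty.

\begin{theorem}\label{thm:surface}
If $\HH^1(\cC)=0$, then $\cC\cong D^b(Y,\mathfrak b)$ for a $K3$ surface $Y$ with a Brauer class $\mathfrak b$, and $\sigma_G$ lies in $\Stab^\dagger(Y,\mathfrak b)$. If $\HH^1(\cC)\ne0$, then every component of the left side of \eqref{eq:torsor} has a non-zero holomorphic vector field.
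\end{theorem}

We will use the following fact twice. Let $Y$ be a compact moduli space of dimension two. It is a projective $K3$ or abelian surface, and its universal family gives a fully faithful functor $D^b(Y,\mathfrak b)\to\cC$ by the Bondal--Orlov criterion. This functor is an equivalence, because $\cC$ is Calabi--Yau and $\HH^0(\cC)=\CC$ (compare the proof of \cite[Theorem~1.1]{BO}). In particular, $Y$ is a $K3$ surface if and only if $\HH^1(\cC)=0$.

\subsection{Proof of Theorem~\ref{thm:surface} when $\HH^1(\cC)\ne0$.}
Let $0\ne\xi\in\HH^1(\cC)$, and let $E$ be a point of the left side of \eqref{eq:torsor}, of class $a$. If $a^2=0$, the component through $E$ is an abelian surface. So assume $a^2\ne0$. We show that $\xi_E\in\Ext^1(E,E)$ is non-zero, so that $\xi$ defines a non-zero vector field on the component through $E$.

Choose $b\in N(X)^G$ with $b^2>0$ and $b\perp v$. By Lemma~\ref{lem:effective} there is a compact moduli space $F$ whose class is a multiple of $\Ind b$. This class is orthogonal to $a$, and $\dim F=2m\ge4$. Let $t$ be the vector field on $F$ defined by $\xi$.

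We claim that $t\neq0$. Otherwise $\xi_\cE$ comes from a class $\xi'\in H^1(F,\cO)$. Choose $\eta\in\HH^3$ with $\xi\eta=\varpi$. Then $\beta=\pm\xi'\Tr(\eta_\cE)$ has square zero, contradicting Lemma~\ref{lem:connected}.

Suppose that $\xi_E=0$. By \eqref{eq:cardy} we have $[E]\,\xi\doteq[E,\xi_E]=0$. By \eqref{eq:leray}, the contraction $\iota_t\lambda(E)\doteq\Tr(([E]\xi)_\cE)$ vanishes. So $\iota_t$ kills $\lambda(E)^{2m}$, which spans $H^{2m,2m}(F)$ by Proposition~\ref{prop:fujiki}. By Serre duality, every holomorphic 1-form on $F$ then vanishes on $t$. This is impossible: $F$ is not uniruled, so $\operatorname{Aut}^0(F)$ acts on the Albanese variety with finite kernel \cite{Fuj}. \qed

\subsection{An isotropic class.}
There is nothing to prove for the trivial group, so assume $k>1$. Let $E$ be a point of the left side of \eqref{eq:torsor}. Let $\chi_V$ be the character of $G$ on the tangent space of $M$ at $\Res E$.

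\begin{lemma}\label{lem:character}
If $g\ne1$ has order a power of a prime $p$, then $\chi_V(g)\ne2$.
\end{lemma}
\begin{proof}
Choose $t_0\in L$ with $(t_0,v)=1$, and let $t$ be the primitive vector on the ray of $t_0+jkv$, for $j\gg0$. Then $(t,v)$ is prime to $k$, so $t$ is split. Tangent representations at fixed points do not change under deformation. By Lemma~\ref{lem:deform} we may therefore replace $G$ by $\langle g\rangle$ and use a model in which both $v$ and $t$ are algebraic.

By the holomorphic Lefschetz formula, $g$ fixes a point $E'$ of $M_\sigma(t)$. As $H^2(\langle g\rangle,\CC^*)=0$, both $E$ and $E'$ can be linearized for the same action. Let $\chi_g(E,E')$ be the alternating trace of $g$ on $\Ext^*_X(E,E')$. It is congruent to $-(v,t)$ modulo a prime above $p$, so it is non-zero.

Put $E_g=\sum_\psi\overline{\psi(g)}\,E\otimes\psi\in K_\CC$, the sum being over the characters of $\langle g\rangle$. For the Hermitian extension of the Euler form we have $\chi_g(E,E')=\chi(E_g,E'_g)/|\langle g\rangle|$. Hence $E_g\ne0$. Since $K$ is definite, $2-\chi_V(g)=\chi_g(E,E)$ is non-zero.
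\end{proof}

The objects $E\otimes\rho$, for the irreducible representations $\rho$ of $G$, are distinct, $\sigma_G$-stable and of one phase. They satisfy $\sum\dim\rho\cdot[E\otimes\rho]=\Ind v$ in $N$. So they span a subspace $\QQ\Ind v\oplus K_E$ with $K_E\subset K_\QQ$. Put $N'=\Ind N(X)^G_\QQ\oplus K_E$.

\begin{lemma}\label{lem:rank}
We have $K_E\ne0$ and $\dim N'\ge5$.
\end{lemma}
\begin{proof}
We have
\[
(E\otimes\rho,E\otimes\rho')=\frac1k\sum_{g}\left(\chi_V(g)-2\right)\overline{\chi_\rho(g)}\,\chi_{\rho'}(g).
\]
The rank of this matrix is the number of conjugacy classes on which $\chi_V\ne2$, and the identity is one of them. Let $c$ be the number of conjugacy classes of non-trivial elements of prime power order. By Lemma~\ref{lem:character}, $\dim K_E\ge c\ge1$. Thus $\dim N'\ge r-2+c$, and we are done if $c\ge3$.

Suppose $c\le2$. If $G$ is a $p$-group, it has at most three conjugacy classes, so $k\le3$. Otherwise exactly two primes divide $k$, each contributing one class. Then $G$ is solvable and has a quotient of prime order. The non-trivial elements of this quotient are conjugate, so it has order two. The kernel contains no element of order two, so it is a $p$-group. Its non-trivial elements are conjugate in $G$, and a central one has at most two conjugates. Hence $G=S_3$.

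By the classification of symplectic automorphisms of prime order \cite{Mon}, an involution has trace $8$ on $\Lambda$, and an element of order three has trace $6$ or $-3$. So $r\ge6$ for each of $\ZZ/2$, $\ZZ/3$ and $S_3$.
\end{proof}

\begin{lemma}\label{lem:isotropic}
There is a primitive isotropic vector $u\in N$ such that the effective classes of positive square in $u^\perp$ span a subspace which contains $u$ and has dimension at least four.
\end{lemma}
\begin{proof}
The space $N'$ is indefinite of dimension at least five. So it has rational isotropic vectors, and they are dense among the real ones. There is a real isotropic vector orthogonal to $\Ind v$, and its $K_E$-component is necessarily non-zero. Choose $u$ in a nearby rational isotropic direction, with $(u,\Ind v)\ne0$. Put
\[
U_1=u^\perp\cap\Ind N(X)^G_\QQ,\qquad U_2=u^\perp\cap(\QQ\Ind v\oplus K_E).
\]
Then $U_1\cap U_2=0$, and counting dimensions gives $U_1\oplus U_2=u^\perp\cap N'$.

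The space $U_1$ is spanned by vectors of positive square, and these have effective multiples by Lemma~\ref{lem:effective}. Since $(\Ind v,E\otimes\rho)=v^2\dim\rho>0$, the same lemma shows that all vectors of $\QQ\Ind v\oplus K_E$ near $\Ind v$ have effective multiples. By the choice of $u$, the space $U_2$ meets this neighborhood.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:surface} when $\HH^1(\cC)=0$.}
We move to the large volume limit in which $u$ ought to be the class of a point, and we show that points exist.

Choose an isotropic $u^*\in N_\QQ$ with $(u,u^*)=-1$, and let $N_0=\langle u,u^*\rangle^\perp\subset N_\QQ$. Write a class as $x=\sr u^*+c+\sfs u$ with $c\in N_0$. Then $\sr$ is an integer and $x^2=c^2-2\sr\sfs$. Choose $h\in N_0\cap N$ with $h^2>0$, orthogonal to no $(-2)$-vector of $u^\perp$, and put $\sd(x)=(x,h)$. For a real linear form $\vartheta$ on $N_0$ and $t\in\RR$, let
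\[
\sZ_{t,\vartheta}(x)=t\sr-\sfs-\vartheta(c)+i\sd .
\]
As $h^\perp\cap N_0$ is negative definite, there is a constant $C$, depending continuously on $\vartheta$, such that
\begin{equation}\label{eq:bound}
x^2\le(C-2t)\sr^2+C\sd^2+2\sr\operatorname{Re}\sZ_{t,\vartheta}(x).
\end{equation}
So for $2t>C+2$, and the right sign of $h$, the central charge $\sZ_{t,\vartheta}$ lies in $\mathcal P_0^+$. Lift this contractible family to stability conditions $\sigma_{t,\vartheta}\in\Stab^\circ$. The imaginary part of the central charge is constant, so they have a common heart $\cA$.

It suffices to show that some $\sigma_{t,\vartheta}$-stable object has an isotropic class. For then a generic perturbation $\sigma'$ has a compact moduli space $Y$ of dimension two, and $\cC\cong D^b(Y,\mathfrak b)$ with $Y$ a $K3$ surface. The points of $Y$ are $\sigma'$-stable of one phase, so $\sigma'\in\Stab^\dagger(Y,\mathfrak b)$ by \cite[\S\S 10--11]{Bri} and \cite[\S 3.1]{HMS}. Hence $\sigma_G\in\Stab^\dagger(Y,\mathfrak b)$.

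We assume that there is no such object and derive a contradiction.

\medskip
\emph{Step 1: a category of finite length.}
Let $\cT\subset\cA$ consist of the objects with $\sr=0$ all of whose subobjects have $\sr\ge0$. It is an abelian subcategory closed under extensions.

A non-zero object of $\cA$ with $\sd=0$ has $t\sr-\sfs<0$ for all large $t$, so it has $\sr\le0$. If it has $\sr=0$, its stable factors therefore have $\sr=\sd=0$. By the choice of $h$ they are isotropic, which we have excluded. So $\sd\ge1$ on non-zero objects of $\cT$, and $\cT$ has finite length. Define the slope $\mu_\vartheta=(\sfs+\vartheta(c))/\sd$ on $\cT$.

Fix $\vartheta$ and a class $w$ with $\sr(w)=0$ and $\sd(w)>0$. We claim that, for $t\gg0$,
\begin{equation}\label{eq:limit}
\text{an object of $\cA$ of class $w$ is $\sigma_{t,\vartheta}$-(semi)stable}\iff\text{it is $\mu_\vartheta$-(semi)stable in $\cT$.}
\end{equation}
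Consider a stable object of $\cA$ with $\sd\le\sd(w)$ and with phase at least that of $w$. Its $\operatorname{Re}\sZ_{t,\vartheta}$ is bounded above independently of $t$, and its square is at least $-2$. By \eqref{eq:bound} it has $\sr\le0$ once $t$ is large.

This applies to the stable factors of any quotient of a semistable object of class $w$. So such a semistable object lies in $\cT$, where the phase is an increasing function of $\mu_\vartheta$. Conversely, take an object of $\cT$ of class $w$ and a stable subobject of phase at least that of $w$. The subobject has $\sr\geq0$ and $\sr\le0$, so it lies in $\cT$. This proves \eqref{eq:limit}.

\medskip
\emph{Step 2: for each $D$, the objects of $\cT$ with $\sd\le D$ have finitely many classes.}
We use induction on $D$. The objects which are not simple have finitely many classes by the inductive hypothesis. A simple object has $c^2\ge-2$ and $0<(c,h)\le D$, which leaves finitely many values of $c$.

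If there were infinitely many classes, we could find two classes $w_1\ne w_2$ with the same $c$, each represented in $\cT$ and only by simple objects. By \eqref{eq:limit} they give compact moduli spaces. There are no non-zero maps between their objects, and $w_1^2=w_2^2=(w_1,w_2)$. This contradicts Lemma~\ref{lem:hom}.

\medskip
\emph{Step 3: two classes which differ by a multiple of $u$.}
Let $\Gamma\subset u^\perp$ be the group generated by the classes of objects of $\cT$. Apply \eqref{eq:limit}, with generic $\vartheta$, to the effective classes of Lemma~\ref{lem:isotropic}, and pass to stable factors. We obtain finitely many indecomposable objects of $\cT$ whose classes have positive square and span a subspace of dimension at least four containing $u$. Choose a finite set of simple objects which includes their composition factors and whose classes generate $\Gamma$. Consider the quiver of this set.

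Different connected components of the quiver are orthogonal, and $u^\perp$ does not contain two orthogonal vectors of positive square. So one component $Q_1$ supports all our indecomposable objects. Every other component is negative definite. Otherwise, by the Perron--Frobenius theorem, it would support a dimension vector of non-negative square. Its class would be a multiple of $u$ and would have $\sd>0$, which is absurd. Hence the classes supported on $Q_1$ generate a direct summand $\Gamma_1$ of $\Gamma$. It contains a generator $u'$ of $\Gamma\cap\QQ u$, and $\Gamma_1/\ZZ u'$ has rank at least two.

By the Perron--Frobenius theorem again, there is a strictly positive dimension vector $b$ on $Q_1$ which pairs positively with every vertex of $Q_1$. Choose integer vectors $e,e'$ on $Q_1$ such that $e'$ has class $u'$, while the class of $e$ in $\Gamma_1/\ZZ u'$ is primitive and not proportional to that of $b$. Take $j$ large and divisible. Then $jb+e$ and $jb+e+e'$ satisfy the hypotheses of Lemma~\ref{lem:quiver}. Call their classes $w$ and $w+u'$. The class $w$ is primitive in $\Gamma/\ZZ u'$.

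Choose a linear form $\vartheta$ on $N_0$ whose kernel in $\Gamma$ is $\ZZ w+\ZZ u'$. By Lemma~\ref{lem:quiver}, $\cT$ has $\vartheta$-semistable objects of classes $w$ and $w+u'$. For any object of $\cT$ of one of these classes, a proper non-zero subobject has $0<\sd<\sd(w)$, and therefore $\vartheta\ne0$ on it. So $\vartheta$-semistable objects are $\vartheta$-stable. By Step 2, only finitely many classes of subobjects occur. Hence for large $j'$, both $\mu_{j'\vartheta}$-semistability and $\mu_{j'\vartheta}$-stability are equivalent to $\vartheta$-stability for these two classes.

By \eqref{eq:limit} we obtain compact moduli spaces of classes $w$ and $w+u'$. A non-zero map between $\vartheta$-stable objects is an isomorphism, so there are no non-zero maps between their objects. This contradicts Lemma~\ref{lem:hom} and completes the proof of Theorem~\ref{thm:surface}. \qed

\section{The partition function as a theta function}\label{sec:theta}

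Fix a model $(X,\sigma)$. Let $\mathfrak A'\subset\mathfrak A$ be the finite set of actions for which $\cC\cong D^b(Y,\mathfrak b)$ for a twisted $K3$ surface, with $\sigma_G\in\Stab^\dagger(Y,\mathfrak b)$. It does not depend on a choice of $v$.

For $\mathfrak a\in\mathfrak A'$, let $\Lambda_{\mathfrak a}$ be the Mukai lattice of $(Y,\mathfrak b)$. It is even and unimodular of signature $(4,20)$. The two Fourier--Mukai functors induce adjoint maps \cite{HS}
\[
\Res:\Lambda_{\mathfrak a}\to L,\qquad\Ind:\Lambda\to\Lambda_{\mathfrak a},\qquad\Res\Ind=\sum_g g .
\]
So the kernel $K_{\mathfrak a}$ of $\Res$ is the orthogonal complement of $\Ind L\cong L(k)$. It is negative definite of rank $24-r$. It is orthogonal to the period of $Y$, so it consists of algebraic classes. Its determinant is $k^r\det S$ up to sign and squares.

Every $w\in\Lambda_{\mathfrak a}$ decomposes as
\begin{equation}\label{eq:square}
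w=\tfrac1k\Ind\Res w+\kappa,\qquad k\,w^2=(\Res w)^2+k\,\kappa^2,\qquad\kappa\in K_{\mathfrak a}^\vee .
\end{equation}
By unimodularity every $\kappa\in K_{\mathfrak a}^\vee$ occurs. So $k\kappa^2$ is always even, that is, the level of $K_{\mathfrak a}$ divides $k$.

For $v\in N(X)^G$ define
\begin{equation}\label{eq:theta}
\Theta^X_v(\tau)=\frac1{|G^\vee|}\sum_{\mathfrak a\in\mathfrak A'}\ \sum_{\substack{w\in\Lambda_{\mathfrak a}\\ \Res w=v}}q^{(v^2-kw^2)/2}.
\end{equation}
By \eqref{eq:square}, each inner sum is empty or equals $\sum q^{-k\kappa^2/2}$, taken over a coset of $K_{\mathfrak a}$ in its dual. All exponents are congruent to $v^2/2$ modulo $k$. Translating $w$ by $\Ind y$ shows that $\Theta^X_{v+ky}=\Theta^X_v$.

We use the transformation law for theta functions of a lattice of level dividing $k$ \cite[Lemma~3.2 and Theorem~5.4]{Bor}. A matrix whose off-diagonal entries are divisible by $k$ multiplies the coset by its upper left entry, and it introduces a multiplier which depends only on the rank and on the square class of the determinant. In the variable $k\tau$ this gives, in weight $(24-r)/2$,
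\begin{equation}\label{eq:transform}
\Theta^X_v\big|\gamma=\epsilon(\gamma)\,\Theta^X_{av}\qquad\text{for }\gamma=\begin{pmatrix}a&*\\ *&*\end{pmatrix}\in\Gamma_0(k^2),
\end{equation}
where $\epsilon$ depends only on $k$, $r$ and $\det S$. In particular, $\Theta^X_v$ is a modular form for $\Gamma_1(k^2)$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:components}]
Let $v\in N(X)^G$ be split. Each component of $M_\sigma(v)^G$ is linearizable for exactly one $\mathfrak a\in\mathfrak A$.

Suppose that $\mathfrak a\notin\mathfrak A'$. By Theorem~\ref{thm:surface}, the component has a finite \'etale cover with a non-zero holomorphic vector field. By the Beauville--Bogomolov decomposition, a further cover splits off a torus.

Suppose that $\mathfrak a\in\mathfrak A'$. A class $w$ with $\Res w=v$ is algebraic and primitive, and it has no strictly semistable objects. By \cite[Theorems~2.15 and~3.6]{BM2}, $M_{\sigma_G}(w)$ is empty if $w^2<-2$, and it is connected of $K3^{[m]}$ type if $w^2=2m-2\ge-2$. The stabilizer of $w$ in $G^\vee$ acts freely and symplectically on $M_{\sigma_G}(w)$, so it is trivial by the holomorphic Lefschetz formula. Thus \eqref{eq:torsor} identifies each component with exactly $|G^\vee|$ of these spaces.

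Let $\nu_m(v)$ be the number of components of $M_v^G$ of dimension $2m$ with non-zero Euler characteristic. These are the components of $K3^{[m]}$ type. Fixed loci deform with the pair, so $\nu_m(v)$ does not depend on the model. We have shown that
\begin{equation}\label{eq:count}
\nu_m(v)=\text{the coefficient of }q^{\,v^2/2-k(m-1)}\text{ in }\Theta^X_v .
\end{equation}
Consequently the coefficients of $\Theta^X_v$ up to $q^{v^2/2}$ do not depend on the model.

Now let $v\equiv v'\pmod{kL}$ be split vectors, algebraic in models $X$ and $X'$. Choose split vectors $v_1\in N(X)^G$ and $v_1'\in N(X')^G$ in the same residue class, with squares larger than $2B$. Choose a third model $X''$ in which both are algebraic. Modulo $q^B$ we have
\[
\Theta^X_v=\Theta^X_{v_1}\equiv\Theta^{X''}_{v_1}=\Theta^{X''}_{v_1'}\equiv\Theta^{X'}_{v_1'}=\Theta^{X'}_{v'} .
\]
As $B$ is arbitrary, $\Theta_{G,v}:=\Theta_v^X$ depends only on $v$ modulo $kL$.

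Put $Z_{G,v}=\Theta_{G,v}(\tau)/\Delta(k\tau)$. It is weakly holomorphic of weight $(24-r)/2-12=-r/2$. G\"ottsche's formula says that $\sum_m e(\Hilb^m(Y))q^{k(m-1)}=1/\Delta(k\tau)$. Together with \eqref{eq:count}, it shows that the coefficient of $q^{v^2/2}$ in $Z_{G,v}$ is $\sum_m\nu_m(v)\,e(\Hilb^m(Y))=e(M_v^G)$.
\end{proof}

For a cyclic group, $\mathfrak A$ has at most one element. So if one component of $M^G$ is an abelian surface, then $\mathfrak A'$ is empty and $Z_{G,v}=0$, as asserted in the introduction.

\section{Proof of Theorem~\ref{thm:genus}}\label{sec:genus}

The idea is that Galois conjugation moves the lattice $L$ within its genus and does not change the numbers $\nu_m$. For transcendental lattices of singular $K3$ surfaces this phenomenon is due to Shimada and Sch\"utt \cite{Sch}. We write $\Lambda,L$ and $\Lambda',L'$ for the lattices of the two actions, and we identify their coinvariant lattices $S$. A subscript $p$ denotes $p$-adic completion.

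\medskip
\emph{Step 1: the primes dividing $k$.}
Let $p\mid k$, and choose $t\in L$ with $(v,t)=1$. Since $v^2\equiv v'^2\pmod{2k}$, Hensel's lemma gives $\hat v\in v+k\ZZ_p\,t$ with $\hat v^2=v'^2$. Both $S_p\oplus\ZZ_p\hat v$ and $S_p\oplus\ZZ_pv'$ are direct summands of isometric even unimodular lattices. By Witt's theorem over $\ZZ_p$ \cite[\S 4]{Kne}, there is an isometry $g_p:\Lambda_p\to\Lambda'_p$ which is the identity on $S$ and sends $\hat v$ to $v'$.

If $p\nmid\delta(v')$, there is a vector $x\in L'\cap v'^\perp$ with $x^2/2$ prime to $p$. Composing $g_p$ with the reflection in $x$ changes the sign of its determinant and preserves its other properties.

By Witt cancellation there is an isometry $f:L_\QQ\to L'_\QQ$. At most one prime divides $\delta(v')$. So we can choose $f$, and then the $g_p$, such that $f^{-1}g_p$ has determinant one on $L_p\otimes\QQ$ for all $p\mid k$. By weak approximation in $SO(L_\QQ)$, we can then take $f$ close to $g_p$ for all $p\mid k$. Use $\mathrm{id}_S\oplus f$ to identify $\Lambda_\QQ$ with $\Lambda'_\QQ$. Then $\Lambda_p=\Lambda'_p$ and $v\equiv v'\pmod{kL_p}$ for all $p\mid k$.

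\medskip
\emph{Step 2: the other primes.}
For $p\nmid k$ we have $\Lambda_p=S_p\oplus L_p$ with $L_p$ even and unimodular, and similarly for $\Lambda'$. So $L'_p$ is the image of $L_p$ under a product of an even number of reflections, and $L_p'=L_p$ for almost all $p$. It therefore suffices to show that $\Theta_{G,v}$ is unchanged when, for one prime $p\nmid k$, we replace $L_p$ by $s_xs_yL_p$. Here $s_x,s_y$ are reflections, and the group $L/kL$ is unaffected.

Choose a primitive vector of $L_p$ orthogonal to $x$ and $y$. Choose a split vector $v_1\equiv v\pmod{kL}$ which is $p$-adically close to it and has arbitrarily large square. The space $v_1^\perp\cap L_\QQ$ has three positive directions. By weak approximation it contains vectors $x',y'$ which are $p$-adically close to $x,y$ and span a positive definite plane $P$. If they are close enough, then $z=s_{x'}s_{y'}\in SO(P)(\QQ_p)$ satisfies $zL_p=s_xs_yL_p$. Write $z\Lambda$ for the lattice obtained by this change at $p$. It contains $v_1$ as a split vector. By \eqref{eq:count}, it remains to show that the numbers $\nu_m(v_1)$ are the same for $\Lambda$ and $z\Lambda$.

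\medskip
\emph{Step 3: complex multiplication.}
Let $(X,\sigma)$ be a model whose rational transcendental lattice is $P$. It has complex multiplication by an imaginary quadratic field $\mathbb E$, and $SO(P)$ is the torus of elements of norm one. By Hilbert's Theorem 90, $z=s/\bar s$ for a finite idele $s$ of $\mathbb E$.

We apply Rizov's main theorem of complex multiplication \cite[Theorem~3.3]{Riz}. It says that an automorphism $\gamma\in\operatorname{Aut}(\CC/\mathbb E)$ corresponding to $s$ under the Artin map acts on the transcendental \'etale cohomology as $s/\bar s$, followed by a rational Hodge isometry. Hence there is a Hodge isometry $\widetilde H(X^\gamma,\ZZ)\cong z\Lambda$ which is the identity on $N(X^\gamma)=N(X)$.

So the conjugate $(X^\gamma,\sigma^\gamma)$ is a model for the action of $G$ on $z\Lambda$, and $M_{\sigma^\gamma}(v_1)=M_\sigma(v_1)^\gamma$ equivariantly. Conjugation preserves the dimensions and the Euler characteristics of the fixed components, so it preserves the numbers $\nu_m(v_1)$. \qed

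\begin{proof}[Proof of Corollary~\ref{cor:scalar}]
For split $v$, the lattice $H^2(M_v,\ZZ)^G$ has rank $r-1$ and discriminant group $S^\vee/S\oplus\ZZ/(2n-2)$. If the $p$-part of $S^\vee/S$ is generated by $r-3$ elements, this lattice has a non-zero unimodular summand over $\ZZ_p$, so $p\nmid\delta(v)$. Thus $\delta(v)$ is always a prime power.

By Theorem~\ref{thm:genus}, $Z_{G,v}$ depends only on the residue of $v^2/2$ modulo $k$, and its exponents lie in that residue class. Let $Z_G$ be the sum of these forms over the residues that occur. Multiplication by $a^2$, for $a$ prime to $k$, permutes these residues. So \eqref{eq:transform} shows that $Z_G$ is modular for $\Gamma_0(k^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:82}]
The $G$-lattice $S$ depends only on which of the 82 types the action on $X$ has, and each type is realized by a subgroup of one of Mukai's eleven examples \cite{Muk,Xiao,Has}. These examples have invariant polarizations of degree $2$, $4$, $6$ or $8$. For such a surface, the vector $v'=(1,0,1-n)$ of its Hilbert scheme is split, and $\delta(v')$ divides $3$ or $4$. By Theorem~\ref{thm:genus}, both $M$ and $\Hilb^n(X)$ have the partition function $Z_{G,v'}$. Now apply Theorems~\ref{thm:main} and~\ref{thm:components}.
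\end{proof}

\end{document}
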